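\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand\mE{\mathbb{E}}
\newcommand\mP{\mathbb{P}}
\newcommand\mF{\mathcal{F}}
\newcommand\be{\boldsymbol{\varepsilon}}
\newcommand\bet{\boldsymbol{\eta}}
\newcommand\ii{\mathrm{i}}

\begin{document}
\title{Optimal Estimation of High Dimensional Vector Autoregressions with Arbitrarily Fat Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known error bounds for robust estimation of sparse vector autoregressions deteriorate as the tails get fatter, and become vacuous when the variance is infinite. We show that for i.i.d.~innovations the optimal rate moves the other way. Under mild regularity conditions, the minimax rate for the entries of the transition matrix is the solution $r_n$ of $n\,\mE\min(r_n^2\eta^2,1)=\log p$, where $\eta$ is the difference of two innovation components. It is the Gaussian rate $\sqrt{\log p/n}$ as soon as the variance is finite, and it is the faster rate $(\log p/n)^{1/\alpha}$ for every tail index $\alpha\in(0,2)$. We construct a polynomial time estimator that attains $r_n$ without knowing the innovation law. Temporal dependence affects the sample size it needs, but not its error. We also prove a row-wise bound for a combinatorial estimator that requires no moments, no mixing and no independence across components.
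\end{abstract}

\section{Introduction}
Vector autoregression (VAR) is the standard model for the joint evolution of many time series. One observes $X_0,\dots,X_n\in\mathbb R^p$ satisfying
\begin{equation}\label{var}
X_t=AX_{t-1}+\be_t,
\end{equation}
where the innovations $\be_t=(\varepsilon_{t1},\dots,\varepsilon_{tp})^\top$ are i.i.d.~and independent of the past. Each row of the transition matrix $A$ has at most $s$ nonzero entries, and $p$ may be much larger than $n$. For stable Gaussian models, Lasso and Dantzig-type estimators have an error of order $\sqrt{\log p/n}$ per nonzero entry, times a factor that measures dependence (Basu and Michailidis, 2015; Han et al., 2015).

Economic and financial series are far from Gaussian, and much work has gone into the price of fat tails. Suppose that $2+2\epsilon$ moments are finite. Liu and Zhang (2021) truncate the data and, by a Bernstein-type inequality for linear processes, obtain the rate $(\log p/n)^{\epsilon/(1+2\epsilon)}$. For $\epsilon<1$, Wang and Tsay (2023) and Dijk and Cho (2025) reach the exponent $\epsilon/(1+\epsilon)$ up to logarithmic factors. Wang and Tsay also show that this exponent is optimal over mixing processes for which \eqref{var} is only a working model. These rates need four moments to match the Gaussian one, and they degenerate as $\epsilon\to0$. Other robust methods include those of Qiu et al.~(2015) for elliptical processes, Halder and Michailidis (2022) and Wang et al.~(2024). Yang and Shin (2026) study least squares when $p<n$.

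The classical theory in fixed dimension suggests a different picture. An innovation is noise in the equation where it first appears, and it is part of the regressor afterwards. Large innovations are therefore informative, and autoregressive coefficients can be estimated at rate $n^{-1/\alpha}$ when the tail index is $\alpha<2$ (Hannan and Kanter, 1977; Davis et al., 1992; Andrews et al., 2009). We know of no such result for $p\gg n$, where new obstacles appear. Every vector $X_t$ then has some enormous entries, so down-weighting whole observations discards the sample. Truncating single entries breaks the linear relation at the most informative times. Moreover, a large $X_{tk}$ may be a new shock, or the echo of an old one that moves many other series as well.

In this paper we determine the optimal rate for all tail indices. Let the $\varepsilon_{tj}$ be i.i.d.~with law $F$, as in Liu and Zhang (2021), and let $\eta$ be the difference of two independent draws from $F$. Define
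\begin{equation}\label{rate}
J(u)=\mE\min(u^2\eta^2,1),\qquad r_n=\min\{u>0:\ nJ(u)=\log p\}.
\end{equation}
Then
\begin{equation}\label{table}
r_n\asymp\begin{cases}
(\log p/n)^{1/2} & \text{if $F$ has finite variance},\\
(\log p/n)^{1/2}\{\log(n/\log p)\}^{-1/2} & \text{if }\mP(|\varepsilon_{11}|>x)\asymp x^{-2},\\
(\log p/n)^{1/\alpha} & \text{if }\mP(|\varepsilon_{11}|>x)\asymp x^{-\alpha},\ 0<\alpha<2.
\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, gives a polynomial time estimator whose entrywise error is $O(r_n)$. It needs no mean, symmetry or density, and it reports a valid bound on its own error. Theorem \ref{thm:lower} shows that $r_n$ cannot be improved for regular laws, including every Student's $t$-distribution. The estimator requires a sample size polynomial in $s$ and in the dependence parameters. Theorem \ref{thm:general} shows that, if computation is ignored, the optimal row-wise rate is already attainable when $n$ is of order $s$ times a logarithm. That theorem allows unit roots and any joint law of the innovations.

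Section 2 treats the statistical limits and Section 3 the polynomial time estimator. Section 4 lists what remains open. The proofs are in the appendices.

We close with notation. For a vector $v$, let $|v|_q=(\sum_k|v_k|^q)^{1/q}$ and $|v|_\infty=\max_k|v_k|$. The $j$-th row of $A=(a_{jk})$ is $a_j^\top$, and its support is $S_j$. We write $\|A\|_{\max}=\max_{j,k}|a_{jk}|$, $\|A\|_\infty=\max_j|a_j|_1$, and $\|A\|$, $\|A\|_F$ for the spectral and Frobenius norms. Let $\phi_\nu(x)=\max\{-\nu,\min(x,\nu)\}$, applied to vectors entrywise, and $\phi=\phi_1$. The Huber loss is $\Phi(x)=\int_0^x\phi(y)\,dy$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on the numbers $q,\kappa$ in (A2) below. Throughout, $n\ge2$, $p\ge3$ and $1\le s\le p$.

\section{The Minimax Rate for Fat-Tailed Vector Autoregressions}
We first let $\be_t$ have an arbitrary law on $\mathbb R^p$. Choose $\sigma>0$ such that $|\mE\exp(\ii\omega\varepsilon_{1j}/\sigma)|\ge1/2$ for all $j$ and all $\omega\in[0,1]$. Such a $\sigma$ always exists. For $v\in\mathbb R^p$ put
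\[
H(v)=\mE\min\big[\{v^\top(\be_1-\be_2)\}^2/\sigma^2,\,1\big].
\]
Given $W\ge1$, let $\mathcal B$ be the set of $s$-sparse vectors whose entries are multiples of $1/(snW)$ in $[-W,W]$. We estimate $a_j$ by
\begin{equation}\label{ecf}
\bar a_j\in\arg\max_{b\in\mathcal B}Q_j(b),\qquad
Q_j(b)=\int_0^1\Big|\sum_{t=1}^n\exp\{\ii\omega(X_{tj}-b^\top X_{t-1})/\sigma\}\Big|\,d\omega.
\end{equation}
This is a sparse, integrated version of functional least squares (Chambers and Heathcote, 1981; Heathcote and Welsh, 1983).

\begin{thm}\label{thm:general}
Let $\|A\|_{\max}\le W$. With probability at least $1-p^{-1}-\mP(\max_{t<n}|X_t|_\infty>\sigma W)$,
\[
\max_{j}H(\bar a_j-a_j)\le C\,\frac{s\log(pnW)}{n},
\]
where $C$ is an absolute constant.
\end{thm}

\begin{rem}
As in the least squares analysis of Simchowitz et al.~(2018), no mixing is used. Suppose that $X_0=0$, that the innovations have polynomial tails, and that $\max_{m\le n}\|A^m\|_{\max}$ is polynomial in $pn$. Then $W$ can be taken polynomial in $pn$. This covers unit roots and cointegration. The components may also be dependent. For multivariate $t$ innovations with $\alpha\ne2$ degrees of freedom and a scatter matrix $\Sigma$ with unit diagonal, the theorem bounds $|\Sigma^{1/2}(\bar a_j-a_j)|_2$ by a multiple of $\{s\log(pn)/n\}^{1/\min(\alpha,2)}$, once this quantity is small.
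\end{rem}

We now turn to independent components, with $J$ as in \eqref{rate}.

\medskip\noindent\textbf{Assumptions.}
\begin{itemize}
\item[(A1)] The $\varepsilon_{tj}$ are i.i.d.~with law $F$.
\item[(A2)] For some $q\in(0,2]$ and $\kappa\ge1$, we have $J(1)\ge1/\kappa$ and $J(\lambda u)\le\kappa\lambda^qJ(u)$ for all $\lambda,u\in(0,1]$.
\end{itemize}
Assumption (A2) fixes the scale and says that $q$ is a lower bound on the tail index. It ensures that $r_n\le1$ is well defined when $n\ge\kappa\log p$.

\begin{ex}\label{ex:tails}
If $F$ has unit variance, then $u^2J(1)\le J(u)\le2u^2$ for $u\le1$, so (A2) holds with $q=2$ and $\kappa=2/J(1)$. If $\mP(|\varepsilon_{11}|>x)\asymp x^{-\alpha}$ with $\alpha<2$, then $J(u)\asymp u^\alpha$ and (A2) holds for every $q\le\alpha$. If $\alpha=2$, then $J(u)\asymp u^2\log(e/u)$ and (A2) holds for every $q<2$. This gives \eqref{table}.
\end{ex}

\begin{cor}\label{cor:iid}
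Let (A1) and (A2) hold, and take $\sigma=(3\kappa)^{1/q}$. If $s\log(pnW)\le cn$, then on the event of Theorem \ref{thm:general},
\[
\max_j\sum_{k=1}^pJ(|\bar a_{jk}-a_{jk}|)\le C\,\frac{s\log(pnW)}{n}.
\]
\end{cor}

For finite variance this bounds $|\bar a_j-a_j|_2^2$. For tail index $\alpha<2$ it bounds $|\bar a_j-a_j|_\alpha^\alpha$.

A lower bound needs some smoothness of $F$, because jumps of a density carry extra information. Let $\mathrm{KL}(x)$ be the Kullback--Leibler divergence between the laws of $\varepsilon_{11}$ and $\varepsilon_{11}+x$.
\begin{itemize}
\item[(A3)] For some $\kappa'\ge1$, we have $\mE\,\mathrm{KL}(u\eta)\le\kappa'J(u)$ for all $u\in(0,1]$.
\end{itemize}
Appendix A verifies (A3) for the Gaussian law and for Student's $t$ with any positive number of degrees of freedom.

\begin{thm}\label{thm:lower}
Let (A1)--(A3) hold, $p\ge4096$, $s\le\sqrt p$ and $n\ge\kappa\log p$. There is $c=c(q,\kappa,\kappa')\in(0,1)$ with the following property. For every estimator $\widehat A$, even one that knows $F$, there is a matrix $A$ with $s$-sparse rows, $A^2=0$ and $\|A\|_{\max}\le r_n$ such that, for the stationary process and with probability at least $1/3$,
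\[
|\widehat a_{jk}-a_{jk}|\ge c\,r_n
\]
for at least $ps/8$ entries, including at least $s/4$ entries of a single row.
\end{thm}

In that row, $\sum_kJ(|\widehat a_{jk}-a_{jk}|)\ge c^2s\log p/(4n)$. Corollary \ref{cor:iid} is therefore sharp whenever $n$ and $W$ are polynomial in $p$.

\section{Robust Estimation in Polynomial Time}
Computing \eqref{ecf} requires a search over supports. We now build an efficient estimator for the stationary process $X_t=\sum_{m\ge0}A^m\be_{t-m}$. It first finds a rough estimate. It then uses the residuals of that estimate as instruments, and halves the error for as long as the data allow.

\subsection{Construction of the Estimator}
Given a tuning parameter $\Lambda$, set
\[
D=\Lambda^{7/q},\quad M=D^{14},\quad L=\lceil\Lambda^2\log(pn)\rceil,\quad n_0=\lceil D^{57}\log p\rceil,\quad i_*=\lceil q^{-1}\log_2(\kappa n)\rceil.
\]
Let $K$ be the smallest odd integer with $K\ge4\log(100\,i_*p^3)$. To \emph{threshold} a matrix at $\epsilon$ is to set to zero all entries of absolute value at most $\epsilon$.

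The sample is used in consecutive blocks. A \emph{block of length $T$} starting at time $t_0$ is the sequence
\[
\widehat Z_t=X_{t_0+T+t}-X_{t_0+t},\qquad 0\le t\le T,
\]
and the next block starts at time $t_0+2T$. Differencing makes the innovations symmetric.

\medskip\noindent\textbf{Step 1 (initial estimate).} Take $n_0$ blocks of length $L+2$. Write $(\widehat Z^-,\widehat Z,\widehat Z^+)$ for the values of a block at times $L,L+1,L+2$, and $\mE_0$ for the average over these blocks. In this step a subscript denotes a component. Let $w_k=\min(\widehat Z_k^2/M^2,1)$. Define a matrix $\check A$ as follows.
\begin{itemize}
\item[(a)] If $\mE_0w_1\le M^{-3/2}$, let $\check a_j$ minimize $\mE_0\Phi(\widehat Z_j^+-b^\top\phi_M(\widehat Z))$ over $|b|_1\le\Lambda$, up to an error $D^{-4}$ in the objective.
\item[(b)] Otherwise, do the following for each $k$. Give each block the weight $w_k$, and call all blocks active. While there is an $l$ such that the active blocks with $|\widehat Z_l^-|>D$ carry more than a fraction $\Lambda^{-2}$ of the weight of all blocks, deactivate those blocks. Then let $\check a_{jk}$ be a weighted median of $\widehat Z_j^+/\widehat Z_k$ over the active blocks.
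\end{itemize}
Threshold $\check A$ at $1/(2D)$ to obtain $\widetilde A$, and set $\delta=1/D$.

\medskip\noindent\textbf{Step 2 (refinement).} For $i=1,\dots,i_*$, take $K$ new blocks of length $L+2N_i+1$, where
\[
N_i=\big\lfloor n/\{20K(i_*-i+1)^2\}\big\rfloor.
\]
In each block compute the residuals $\widehat R_t=\widehat Z_t-\widetilde A\widehat Z_{t-1}$ and the statistics
\begin{equation}\label{stats}
\mathcal E=\sum_{t}\phi(\delta\widehat R_{t1})^2,\qquad
\Psi_{jk}(\vartheta)=\sum_t\phi(\delta\widehat R_{tk})\,\phi(\widehat R_{t+1,j}-\vartheta\widehat R_{tk}).
\end{equation}
Both sums run over $t=L+2,L+4,\dots,L+2N_i$. If the median of $\mathcal E$ over the $K$ blocks is below a constant $E_0$, change nothing. Otherwise perform an \emph{update}:
\begin{itemize}
\item let $\widehat\vartheta_{jk}$ be the largest $\vartheta\in\{0,\pm\delta/8,\dots,\pm9\delta/8\}$ at which the median of $\Psi_{jk}(\vartheta)$ is positive, or $0$ if there is none;
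\item replace $\widetilde A$ by $\widetilde A+(\widehat\vartheta_{jk})$ thresholded at $\delta/4$, and then replace $\delta$ by $\delta/2$.
\end{itemize}
The output $(\widehat A,\widehat\delta)$ is the final value of $(\widetilde A,\delta)$.

\medskip
The two branches of Step 1 are complementary. If jumps are rare, truncating the regressors does little harm. If they are frequent, the coefficients can be read off from ratios, once the greedy step has removed the echoes of earlier shocks. The running time is polynomial in $n$ and $p$.

Several ingredients have precedents. Residuals serve as instruments in the debiased Lasso (Zhang and Zhang, 2014). Medians over blocks are combined with thresholding and fresh samples by Liu et al.~(2019) and Zhou et al.~(2026). The test on $\mathcal E$ resembles the stopping rule of Lai and Siegmund (1983). Bodik and Thams (2026) use extreme observations to remove confounding.

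\subsection{Rate of Convergence}
\noindent\textbf{Assumption.}
\begin{itemize}
\item[(B1)] For some $\gamma,\tau\ge1$, every row of $A^m$ has $|\cdot|_q$-norm at most $\gamma e^{-m/\tau}$, for all $m\ge0$.
\end{itemize}
For $q=2$, this follows from the condition $\|A^m\|\le\gamma\rho_0^{m/\tau}$ of Liu and Zhang (2021), after rescaling $\tau$. For $q<2$, the $\ell_q$ norm is the one that determines the scale of a sum of $q$-stable variables. Put $\Gamma=\kappa\gamma^2(1+\tau/q)$.

\begin{thm}\label{thm:main}
There are constants $\Lambda_0,E_0,C$, depending only on $q$ and $\kappa$, such that the following holds. Let (A1), (A2) and (B1) be satisfied, and suppose that
\begin{equation}\label{scaling}
\Lambda\ge\max(\Lambda_0,s\Gamma),\qquad n\ge D^{58}\log^4(pn),\qquad p\ge\log n.
\end{equation}
Then, with probability at least $1-p^{-1}$,
\[
\mathrm{Supp}(\widehat A)\subseteq\mathrm{Supp}(A)\qquad\text{and}\qquad
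\|\widehat A-A\|_{\max}\le\widehat\delta\le C\,r_n.
\]
\end{thm}

On the same event, $\|\widehat A-A\|_\infty\le Csr_n$ and $\|\widehat A-A\|_F\le C\sqrt{\mathcal S}\,r_n$, where $\mathcal S\le ps$ is the number of nonzero entries of $A$. The intervals $\widehat a_{jk}\pm\widehat\delta$ are simultaneous confidence intervals. The support is recovered exactly if all nonzero entries exceed $Cr_n$ in absolute value.

Under \eqref{scaling} we have $s^{1/q}r_n\le1$, so the matrices in Theorem \ref{thm:lower} satisfy (B1) with $\gamma=e$ and $\tau=1$. When that theorem also applies and $\gamma\ge e$, the minimax rates in the three norms are thus exactly $r_n$, $sr_n$ and $\sqrt{ps}\,r_n$.

With $2+2\epsilon$ moments, the bound of Liu and Zhang (2021) on $\|\widehat A-A\|_\infty$ is of order $\gamma\tau(\|A\|_\infty+1)s(\log p/n)^{\epsilon/(1+2\epsilon)}$. Theorem \ref{thm:main} gives $s\sqrt{\log p/n}$ with two moments, and none of $\gamma$, $\tau$, $\|A\|_\infty$ appears. This does not contradict the lower bound of Wang and Tsay (2023), whose class does not require independent innovations. The phase transition at four moments disappears when \eqref{var} is correctly specified with i.i.d.~innovations.

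\begin{rem}
The bound does not involve $\Lambda$. One may take the largest $\Lambda$ allowed by the second inequality in \eqref{scaling}, and the estimator then needs no knowledge of $F$, $s$, $\gamma$ or $\tau$ beyond $q$ and $\kappa$. The dimension may grow like $\exp(n^c)$. On the other hand, \eqref{scaling} asks for $n\gtrsim(s\Gamma)^{406/q}\log^4(pn)$. We have not optimized this exponent, and it is far larger than those in the papers just cited. It comes mostly from Step 1, which can be replaced by any estimator with entrywise error $1/(2D)$.
\end{rem}

\section{Concluding Remarks}
In a sparse VAR with i.i.d.~innovations, fat tails never slow the optimal rate, and infinite variance makes it faster. One function, $J$, describes all cases. It remains open whether a polynomial time estimator can attain these rates with $n$ of order $s\log p$, or with dependent innovation components. Theorem \ref{thm:general} shows that any obstruction to the row-wise rates would be computational. Conditionally heteroskedastic innovations are not covered by our arguments.

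\appendix
\section{Proofs of Results in Section 2}
We use the following facts without comment. The function $J$ is continuous and nondecreasing, $J(\lambda u)\le\lambda^2J(u)$ for $\lambda\ge1$, and $\mP(|\eta|\ge x)\le J(1/x)$. Under (A2), $u^2/\kappa\le J(u)\le\kappa u^q$ for $u\le1$. Also, for $u,u'\in(0,1]$ and $\lambda\ge1$, (A2) gives
\begin{equation}\label{inverse}
J(u)\le\lambda J(u')\quad\Longrightarrow\quad u\le(\kappa\lambda)^{1/q}u'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By rescaling, let $\sigma=1$. Let $\mF_t$ be generated by $X_0,\be_1,\dots,\be_t$. Fix $j$, $b\in\mathcal B$ and $\omega\in[0,1]$, and put $v=a_j-b$. Write $\mE e^{\ii\omega\varepsilon_{1j}}=\rho e^{\ii\beta}$ with $\rho\ge1/2$. For a fixed phase $\psi$, define
\[
\theta_t=\omega\varepsilon_{tj}-\beta,\quad x_t=\omega v^\top X_{t-1}-\psi,\quad
Y_t=\cos(\theta_t+x_t)-\cos\theta_t,\quad y_t=1-\cos x_t.
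\]
Then $\mE(Y_t\mid\mF_{t-1})=-\rho y_t$ and $Y_t^2\le4\sin^2(x_t/2)=2y_t$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we get $\mE(e^{Y_t/8}\mid\mF_{t-1})\le e^{-y_t/32}$. Hence
\begin{equation}\label{sm1}
\mE\exp\Big(\sum_tY_t/8+\sum_ty_t/32\Big)\le1.
\end{equation}
Let $h_\omega=1-|\mE e^{\ii\omega v^\top\be_1}|^2=\mE[1-\cos\{\omega v^\top(\be_1-\be_2)\}]$. For $t\ge2$, $x_t$ is the sum of $\omega v^\top\be_{t-1}$ and an $\mF_{t-2}$-measurable variable. Thus $\mE(y_t\mid\mF_{t-2})\ge1-|\mE e^{\ii\omega v^\top\be_1}|\ge h_\omega/2$. Since $e^{-y_t/32}\le1-y_t/64$,
\begin{equation}\label{sm2}
\mE\exp\Big(-\sum_ty_t/32\Big)\le\exp\{-(n-1)h_\omega/128\}.
\end{equation}
By \eqref{sm1}, \eqref{sm2} and the Cauchy--Schwarz inequality, $\mE\exp(\sum_tY_t/16)\le\exp\{-(n-1)h_\omega/256\}$.

Let $G_\omega$ be the integrand of $Q_j(b)-Q_j(a_j)$. Because $|z|=\max_\psi\mathrm{Re}(e^{-\ii\psi}z)$, we have $G_\omega\le\max_\psi\sum_tY_t$. The sum is $n$-Lipschitz in $\psi$, so restricting $\psi$ to the $n$ multiples of $2\pi/n$ loses at most $\pi$. Therefore
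\[
\mE\exp\{G_\omega/16+(n-1)h_\omega/256\}\le ne^{\pi/16}\le2n.
\]
The inequality $1-z^{-1}\sin z\ge\min(z^2,1)/7$ gives $\int_0^1h_\omega\,d\omega\ge H(v)/7$. By Jensen's inequality in $\omega$, Markov's inequality and a union bound, with probability at least $1-p^{-1}$,
\[
\frac{Q_j(b)-Q_j(a_j)}{16}+\frac{(n-1)H(a_j-b)}{1792}\le\log(2np^2|\mathcal B|)\quad\text{for all $j$ and $b\in\mathcal B$}.
\]
Round the entries of $a_j$ towards zero to obtain $a_j^\circ\in\mathcal B$ with $|a_j^\circ-a_j|_1\le1/(nW)$. If $\max_{t<n}|X_t|_\infty\le W$, then $Q_j(\bar a_j)\ge Q_j(a_j^\circ)\ge Q_j(a_j)-1$. Take $b=\bar a_j$ and use $|\mathcal B|\le(3psnW^2)^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
For $0\le\omega\le1/\sigma$ we have $1-|\mE e^{\ii\omega\varepsilon_{11}}|^2=\mE(1-\cos\omega\eta)\le2J(\omega)\le2/3$, so this $\sigma$ is valid. Let $\eta_k=\varepsilon_{1k}-\varepsilon_{2k}$ and $V_k=\min(v_k^2\eta_k^2/\sigma^2,1)$. Given the $|\eta_k|$, the sum $\sum_kv_k\eta_k$ is a Rademacher sum. By the Paley--Zygmund inequality, its square is at least half its variance with probability at least $1/12$. Hence
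\[
24H(v)\ge\mE\min\Big(\sum_kV_k,1\Big)\ge\mE\Big\{1-\prod_k(1-V_k)\Big\}\ge1-\exp\Big\{-\sigma^{-2}\sum_kJ(|v_k|)\Big\}.
\]
The claim follows from Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $u\le r_n$ with $J(u)=\log p/(24\kappa'n)$. By \eqref{inverse}, $u/2\ge cr_n$. Among the first $\lfloor p/2\rfloor$ components, form $s$ disjoint groups of size $G=\lfloor p/(2s)\rfloor\ge p^{1/3}\ge16$. For each $j>\lfloor p/2\rfloor$ and each group, independently choose a uniform member $k$ of the group and set $a_{jk}=u$. All other entries are zero, so $A^2=0$.

Fix a row $j>\lfloor p/2\rfloor$ and a group. Reveal all other choices, and all innovations of the first $\lfloor p/2\rfloor$ components. The remaining information on $k$ consists of $u\varepsilon_{t-1,k}+\varepsilon_{tj}$ for $0\le t\le n$. The divergence between two values of $k$ is
\[
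\mathcal K=(n+1)\,\mE\,\mathrm{KL}(u\eta)\le(\log p)/12\le(\log G)/4.
\]
By Fano's inequality, any guess of $k$ is wrong with probability at least $1-(\mathcal K+\log2)/\log G\ge1/2$. If all entries of $\widehat A$ in this row and group have error below $u/2$, the largest one identifies $k$. So the fraction of pairs (row, group) containing an error of at least $u/2$ has mean at least $1/2$. It is therefore at least $1/4$ with probability at least $1/3$. The same holds for some fixed $A$ in the support of the prior.
\end{proof}

\begin{proof}[Verification of (A3)]
For the Gaussian law, $\mathrm{KL}(x)$ is a multiple of $x^2$ and $J(u)\asymp u^2$. For a Student density $f$, the function $(\log f)''$ is bounded, so $\mathrm{KL}(x)\le Cx^2$. The inequality $1+(y-x)^2\le2(1+y^2)(1+x^2)$ gives $\mathrm{KL}(x)\le C\log(2+x^2)$. Thus $\mathrm{KL}(x)\le C\log(1+x^2)$, with $C$ depending on $f$. Finally $\log(1+z^2)\le3\sum_{i\ge0}\min(4^{-i}z^2,1)$, and $\sum_{i\ge0}J(2^{-i}u)\le CJ(u)$ by (A2).
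\end{proof}

\section{Proofs of Results in Section 3}
We assume the conditions of Theorem \ref{thm:main}, and take $\Lambda_0$ large enough for each numerical inequality below. Note that
\[
\|A\|_\infty\le s\gamma\le\Lambda,\qquad D^q=\Lambda^7,\qquad D\ge\Lambda^{7/2},\qquad K\le C\log p.
\]
By \eqref{scaling}, Step 1 uses $2n_0(L+2)\le n/2$ observations, and $N_i\ge L+1$ for all $i$. Step 2 then uses at most $6K\sum_iN_i\le n/2$ observations.

\subsection{Ideal Blocks}
For a block of length $T$ starting at $t_0$, define the \emph{ideal block} by
\[
\bet_t=\be_{t_0+T+t}-\be_{t_0+t},\qquad Z_0=0,\qquad Z_t=AZ_{t-1}+\bet_t\quad(1\le t\le T).
\]
The components $\eta_{tk}$ are i.i.d.~copies of the symmetric variable $\eta$. The ideal blocks are mutually independent, and each is independent of the data up to its starting time.

Call a random variable \emph{admissible} if it is obtained from some $Z_{tk}=\sum_{m<t}\sum_l(A^m)_{kl}\eta_{t-m,l}$ by deleting terms. Thus $Z_{tk}$, $\eta_{tk}$ and $Z_{tk}-\eta_{tk}$ are admissible.

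\begin{lem}\label{lem:basic}
(i) Let $Y=\sum_{i=1}^db_iY_i$, where the $Y_i$ are admissible and $\sum_i|b_i|\le b$. For $x\ge b>0$,
\[
\mP(|Y|\ge x)\le\mE\min(Y^2/x^2,1)\le d\,\Gamma J(b/x)\le d\,\Gamma\kappa(b/x)^q.
\]
(ii) $\mP(|\eta|\le1/4)\ge c_0$ for some $c_0=c_0(q,\kappa)>0$.

\noindent(iii) Let $\Omega_0$ be the event that $|\widehat Z_t-Z_t|_\infty\le n^{-3}$ for all blocks and all $t\ge L$. Then $\mP(\Omega_0^c)\le p^{-4}$.
\end{lem}

\begin{proof}
(i) Let $u\le1$, and let $Y_i$ be obtained from $Z_{tk}$. Condition on the absolute values of the innovations and average over their signs. Since $y\mapsto\min(y,1)$ is concave and subadditive,
\[
\mE\min(u^2Y_i^2,1)\le\sum_{m,l}J\big(u|(A^m)_{kl}|\big)
\le\gamma^2\kappa J(u)\sum_{m,l}\big(|(A^m)_{kl}|/\gamma\big)^q\le\Gamma J(u).
\]
Now use $|Y|\le b\max_i|Y_i|$.

(ii) With $y_0=(2\kappa)^{1/q}$ we have $\mP(|\eta|\le y_0)\ge1/2$. So some interval of length $2y_0$ has $F$-mass at least $1/2$. Some interval of length $1/4$ then has mass at least $1/(2\lceil8y_0\rceil)$. Both draws defining $\eta$ fall in it with probability at least the square of this number.

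(iii) We have $\widehat Z_t-Z_t=\sum_{m\ge t}A^m(\be_{t_0+T+t-m}-\be_{t_0+t-m})$ and $\mE|\eta|^{q/2}\le1+\kappa$. Since $q/2\le1$ and $\tau/q\le\Lambda$, for $t\ge L$,
\[
\mE|\widehat Z_{tk}-Z_{tk}|^{q/2}\le(1+\kappa)p\gamma\sum_{m\ge L}e^{-qm/(2\tau)}\le4\Gamma p\,(pn)^{-\Lambda/2}.
\]
Markov's inequality and a union bound give $\mP(\Omega_0^c)\le4\Gamma p^2n^4(pn)^{-\Lambda/2}\le p^{-4}$.
\end{proof}

Call $\widetilde A$ \emph{$\delta$-accurate} if $\mathrm{Supp}(\widetilde A)\subseteq\mathrm{Supp}(A)$ and $\|\widetilde A-A\|_{\max}\le\delta$. A matrix with entrywise error at most $\epsilon$ becomes $2\epsilon$-accurate when thresholded at $\epsilon$.

\subsection{The Initial Estimate}
\begin{lem}\label{lem:init}
On $\Omega_0$, and outside an event of probability $2p^{-4}$, the output of Step 1 is $D^{-1}$-accurate.
\end{lem}

\begin{proof}
We show that $\|\check A-A\|_{\max}\le1/(2D)$. Let $(Z^-,Z,Z^+)$ be the ideal values, so that $Z=AZ^-+\bet$ and $Z^+=AZ+\bet^+$. Put
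\[
J_M=J(1/M),\qquad \bar w_k=\min(\eta_k^2/M^2,1),\qquad
\varrho_{jk}=Z_j^+-a_{jk}Z_k=\eta_j^++\sum_{l\ne k}a_{jl}Z_l.
\]
The variable $\bar w_k$ has mean $J_M$ and is independent of $Z^-$ and $\varrho_{jk}$. Consider the functions
\begin{equation}\label{family}
\min(Z_k^2/M^2,1),\qquad\bar w_k,\qquad\bar w_k\mathbf 1\{|\varrho_{jk}|>D\},\qquad\bar w_k\mathbf 1\{|Z_l^-|>D-1\}
\end{equation}
for all $j,k,l$. Since $n_0\ge M^4D\log p$, Hoeffding's inequality shows that, outside an event of probability $p^{-4}$, the $\mE_0$-average of each is within $M^{-2}$ of its mean.

For any $y$, one of $|y\pm\eta_k|$ is at least $|\eta_k|$. By symmetry and Lemma \ref{lem:basic}(i), the mean of $\min(Z_k^2/M^2,1)$ lies in $[J_M/2,\Gamma J_M]$. Hence, on $\Omega_0$,
\begin{equation}\label{weights}
J_M/2-2M^{-2}\le\mE_0w_k\le\Gamma J_M+2M^{-2}\quad\text{for all }k.
\end{equation}

\emph{Case (a).} Here \eqref{weights} gives $J_M\le3M^{-3/2}$. Fix $j$. For $|b|_1\le\Lambda$, let $v=a_j-b$, $\widetilde Z=\phi_M(Z)$ and
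\[
f_b=\Phi(Z_j^+-b^\top\widetilde Z)-\Phi(Z_j^+-a_j^\top\widetilde Z).
\]
This is a $1$-Lipschitz function of $v^\top\widetilde Z$ that vanishes at zero, and $|f_b|\le2\Lambda M$. Composition with such functions at most doubles a Rademacher average (Ledoux and Talagrand, 1991, Theorem 4.12). With symmetrization and the bounded differences inequality, this gives
\[
\sup_{|b|_1\le\Lambda}|\mE_0f_b-\mE f_b|\le C\Lambda M\sqrt{\log p/n_0}\le D^{-4}
\]
outside an event of probability $p^{-5}$. On $\Omega_0$, replacing observed by ideal values changes the objective by at most $(1+\Lambda)n^{-3}$. Since $a_j$ is feasible, $\mE f_b\le3D^{-4}$ at $b=\check a_j$.

We now bound $\mE f_b$ from below for a fixed $b$. The function $x\mapsto\mE\{\Phi(\eta+x)-\Phi(\eta)\}$ is even and convex. By Lemma \ref{lem:basic}(ii), its second derivative is at least $c_0$ almost everywhere on $[-1/2,1/2]$. It is therefore at least $(c_0/8)\min(x^2,1)$.

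Let $\mathcal A=\{|Z_l|\le M\text{ for all }l\in S_j\}$. On $\mathcal A$ we have $f_b=\Phi(\eta_j^++v^\top\widetilde Z)-\Phi(\eta_j^+)$, and $\eta_j^+$ is independent of $Z$. Also $\mP(\mathcal A^c)\le s\Gamma J_M\le3\Lambda M^{-3/2}$. Therefore
\[
\mE f_b\ge\frac{c_0}8\mE\min\{(v^\top\widetilde Z)^2,1\}-3\Lambda M\,\mP(\mathcal A^c)
\ge\frac{c_0}8\mE\min\{(v^\top\widetilde Z)^2,1\}-D^{-4}.
\]
Changing the sign of $\eta_k$ preserves the law of $Z$ and alters only $Z_k$. The event $|(AZ^-)_k|\le M-1$ has probability at least $1/2$, and on it the sign change moves $\widetilde Z_k$ by at least $2\min(|\eta_k|,1)$. One of the two values of $|v^\top\widetilde Z|$ is then at least $|v_k|\min(|\eta_k|,1)$. Thus
\[
\mE\min\{(v^\top\widetilde Z)^2,1\}\ge\min(v_k^2,1)J(1)/4.
\]
It follows that $|\check a_{jk}-a_{jk}|\le CD^{-2}\le1/(2D)$. A union bound over $j$ completes this case.

\emph{Case (b).} Here \eqref{weights} gives $J_M\ge M^{-3/2}/(2\Lambda)\ge\Lambda^2D^6M^{-2}$. In particular $M^{-2}\le\Lambda^{-5}J_M$. Lemma \ref{lem:basic}(i) gives $\mP(|\varrho_{jk}|>D)\le\Lambda^{-3}$ and $\mP(|Z_l^-|>D-1)\le\Lambda^{-5}$. So the $\mE_0$-averages of the last two functions in \eqref{family} are at most $2\Lambda^{-3}J_M$ and $2\Lambda^{-5}J_M$.

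Fix $j$ and $k$, and divide all weights by $n_0$. Call a block \emph{quiet} if $|\widehat Z_l^-|\le D$ for all $l\in S_k$, and a \emph{jump} if $|\eta_k|\ge D^3$. A quiet block has $|\widehat Z_k-\eta_k|\le D^2$. A quiet jump therefore has $|\widehat Z_k|\ge D^3/2$ and $\bar w_k/4\le w_k\le4\bar w_k$. If also $|\varrho_{jk}|\le D$, then
\[
|\widehat Z_j^+/\widehat Z_k-a_{jk}|\le4D^{-2}\le1/(2D).
\]
The remaining active blocks are of three kinds.
\begin{itemize}
\item Blocks that are not quiet. By the stopping rule and \eqref{weights}, their weight is at most $s\Lambda^{-2}\mE_0w_k\le2J_M/\Lambda$.
\item Quiet blocks that are not jumps. Their weight is at most $4D^6M^{-2}\le4J_M/\Lambda^2$.
\item Quiet jumps with $|\varrho_{jk}|>D$. Their weight is at most $8J_M/\Lambda^3$.
\end{itemize}
Together they weigh less than $J_M/10$.

The set $\mathcal L$ of indices used for deactivation has at most $\Lambda^2$ elements. A block with $|Z_l^-|\le D-1$ for all $l\in\mathcal L\cup S_k$ is active and quiet. Counting only the jumps among these blocks, the total active weight is at least
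\[
\frac14\Big(\mE_0\bar w_k-D^6M^{-2}-\sum_{l\in\mathcal L\cup S_k}\mE_0\bar w_k\mathbf 1\{|Z_l^-|>D-1\}\Big)\ge\frac{J_M}5.
\]
More than half of the active weight thus lies within $1/(2D)$ of $a_{jk}$, and so does the weighted median.
\end{proof}

\subsection{The Refinement}
The next lemma is the core of the argument. The error in the instrument biases $\Psi_{jk}$ only through its product with the error in the residual. For every tail index, this product is small compared with the signal $J(\delta)$.

\begin{lem}\label{lem:refine}
Let $\widetilde A$ be a fixed $\delta$-accurate matrix with $\delta\le1/D$. Compute \eqref{stats} on one ideal block, with $N$ terms in each sum, and let $x=NJ(\delta)$. There is $x_0=x_0(q,\kappa)$ such that each of the following holds with probability at least $0.9$.
\begin{itemize}
\item[(i)] $\mathcal E\le40x$.
\item[(ii)] $\mathcal E\ge x/8$, provided that $x\ge x_0$.
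\item[(iii)] $\mathrm{sign}(\beta)\Psi_{jk}(\vartheta)\ge1$, provided that $x\ge x_0$, $|\vartheta|\le2\delta$, and $\beta:=a_{jk}-\widetilde a_{jk}-\vartheta$ satisfies $|\beta|\ge\delta/8$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta_j=a_j-\widetilde a_j$, which has at most $s$ nonzero entries, each bounded by $\delta$. The ideal residual is $R_{tk}=\eta_{tk}+h_t$, where $h_t=\Delta_k^\top Z_{t-1}$. Put $z_t=\phi(\delta R_{tk})-\phi(\delta\eta_{tk})$. By Lemma \ref{lem:basic}(i) and (A2),
\begin{equation}\label{z}
\mE z_t^2\le4\mE\min(\delta^2h_t^2,1)\le4s\Gamma J(s\delta^2)\le4s\Gamma\kappa(s\delta)^qJ(\delta)\le4\kappa\Lambda^{-4}J(\delta).
\end{equation}

Take $k=1$. Then $\mE\mathcal E\le4x$, which gives (i). The sum $\sum_t\phi(\delta\eta_{t1})^2$ has mean $x$ and variance at most $x$, so it is at least $x/2$ outside an event of probability $4/x$. By \eqref{z}, $\sum_tz_t^2\le x/8$ outside an event of probability $32\kappa\Lambda^{-4}$. The triangle inequality gives (ii).

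For (iii), write
\[
R_{t+1,j}-\vartheta R_{tk}=\xi_t+\beta\eta_{tk}+g_t,\qquad
\xi_t=\eta_{t+1,j},\qquad g_t=\Delta_j^\top Z_t-\Delta_{jk}\eta_{tk}-\vartheta h_t.
\]
The variable $g_t$ is measurable with respect to the $\sigma$-field $\mathcal G_t$ generated by $\bet_1,\dots,\bet_{t-1}$ and $(\eta_{tl})_{l\ne k}$. Each of $g_t$ and $g_t+\beta\eta_{tk}$ is a combination of at most $3s$ admissible variables, whose absolute coefficients sum to at most $5s\delta$. Hence, for $Y$ equal to either of them,
\begin{equation}\label{g}
\mE\min(Y^2,1)\le3s\Gamma J(5s\delta)\le75\Lambda^3J(\delta)\le75\kappa\Lambda^{-4}.
\end{equation}
Decompose $\Psi_{jk}(\vartheta)=U_1+U_2+U_3$, where
\begin{gather*}
U_1=\sum_t\phi(\delta\eta_{tk})\phi(\xi_t+g_t+\beta\eta_{tk}),\qquad U_2=\sum_tz_t\phi(\xi_t),\\
U_3=\sum_tz_t\{\phi(\xi_t+g_t+\beta\eta_{tk})-\phi(\xi_t)\}.
\end{gather*}
Since $\xi_t$ is symmetric and independent of $\bet_1,\dots,\bet_t$, the terms of $U_2$ are orthogonal, and $\mE U_2^2\le x$. By \eqref{z}, \eqref{g} and the Cauchy--Schwarz inequality,
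\[
\mE|U_3|\le2N\{4\kappa\Lambda^{-4}J(\delta)\cdot75\Lambda^3J(\delta)\}^{1/2}\le C\Lambda^{-1/2}x.
\]

Suppose that $\beta>0$; the other case is the same with signs reversed. The variables $\eta_{tk}$ and $\xi_t$ are independent of each other and of $\mathcal G_t$. By the symmetry of $\eta_{tk}$, the conditional mean of the $t$-th term of $U_1$ is
\[
\mu_t=\tfrac12\mE\Big[\phi(\delta|\eta_{tk}|)\big\{\phi(\xi_t+g_t+\beta|\eta_{tk}|)-\phi(\xi_t+g_t-\beta|\eta_{tk}|)\big\}\,\Big|\,\mathcal G_t\Big]\ge0.
\]
For $|y|\le1/2$ and $a\ge0$ we have $\phi(y+a)-\phi(y-a)\ge\min(a,1)$. Lemma \ref{lem:basic}(ii) and $\beta\ge\delta/8$ then give $\mu_t\ge c_0J(\delta)/16$ whenever $|g_t|\le1/4$. By \eqref{g} and Markov's inequality, this holds for at least half of the $t$ outside an event of probability $C\Lambda^{-4}$.

The $t$-th term of $U_1$ is $\mathcal G_{t+2}$-measurable, and $t$ advances in steps of two. So $U_1-\sum_t\mu_t$ is a sum of martingale differences, with second moment at most $x$. Outside an event of probability $0.03+C\Lambda^{-4}\le0.1$, we conclude that
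\[
\Psi_{jk}(\vartheta)\ge c_0x/32-20\sqrt x-C\Lambda^{-1/2}x.
\]
This is at least $1$ if $x_0$ and $\Lambda_0$ are large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $E_0=40x_0+1$ and $x_1=8(E_0+1)$. Condition on the data preceding round $i$ of Step 2, and suppose that $\widetilde A$ is $\delta$-accurate. The $K$ ideal blocks of this round are i.i.d.~and independent of those data.

By Hoeffding's inequality, each bound in Lemma \ref{lem:refine} holds for the median of the $K$ ideal statistics outside an event of probability $e^{-K/4}$. We need at most $19p^2+2$ such bounds in a round. Summed over all rounds, the failure probability is at most $21i_*p^2e^{-K/4}\le0.21/p$. With Lemmas \ref{lem:basic}(iii) and \ref{lem:init}, the total failure probability is below $1/p$. We work outside these events.

On $\Omega_0$, the observed and ideal residuals differ by at most $(2+\Lambda)n^{-3}$. Each observed statistic, and hence each median, is therefore within $1/2$ of its ideal counterpart. By parts (i) and (ii) of Lemma \ref{lem:refine}, an update occurs only if $N_iJ(\delta)\ge x_0$, and it always occurs if $N_iJ(\delta)\ge x_1$.

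Suppose that an update occurs, and let $\theta=a_{jk}-\widetilde a_{jk}\in[-\delta,\delta]$. By part (iii), the median of $\Psi_{jk}$ is positive at all grid points $\vartheta\le\theta-\delta/8$ and negative at all grid points $\vartheta\ge\theta+\delta/8$. The grid has a point in $(\theta-\delta/4,\theta-\delta/8]$. Hence $|\widehat\vartheta_{jk}-\theta|\le\delta/4$, and the updated matrix is $\delta/2$-accurate. By induction from Lemma \ref{lem:init}, $\widehat A$ is $\widehat\delta$-accurate.

It remains to bound $\widehat\delta$. If every round updates, then $\widehat\delta\le2^{-i_*}\le(\kappa n)^{-1/q}\le r_n$, because $1/n\le J(r_n)\le\kappa r_n^q$. Otherwise, let $i$ be the last round without an update, and let $\delta$ be the value in that round. With $d=i_*-i$,
\[
J(\delta)<x_1/N_i\le C(d+1)^2\log p/n=C(d+1)^2J(r_n).
\]
By \eqref{inverse}, $\widehat\delta=2^{-d}\delta\le C\,2^{-d}(d+1)^{2/q}r_n\le Cr_n$.
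\end{proof}

\end{document}
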